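# Classical Communication over Depolarizing and Pauli Channels with Scarce or Unreliable Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shor expressed the classical capacity of a quantum channel as a function of the entanglement that the terminals share. His formula needs regularization in general, and for the depolarizing channel only the two end points of the curve have been evaluated. We determine the *capacity per ebit*, the largest number of additional bits that any code can obtain from each ebit it consumes. For the qubit depolarizing channel that shrinks the Bloch ball by a factor $t$, it equals $2t^2/(1+t)$ at every noise level. We give the corresponding formula for a large class of Pauli channels. The converse comes from a new upper bound on the whole curve, which is exact at both end points and has the exact initial slope. We then turn to assistance that may fail without the sender's knowledge. For the qubit depolarizing channel, we find the leading behavior of the capacity region near its unassisted corner. In dimension $d$, we find the entire region for $t$ up to about $1/\sqrt{2d}$, where it was previously known up to $1/(d+1)$. The rest of Shor's curve remains open.

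## I. Introduction

Shared entanglement raises the rate at which a noisy quantum channel carries classical data [1]. It is also expensive to distribute and difficult to store. A designer therefore needs to know how much a small supply is worth, and what can be guaranteed if the supply fails to arrive.

Let $C(E)$ be the classical capacity when $E$ ebits are available per channel use. Our main figure of merit is the capacity per ebit,
$$
S=\sup_{E>0}\frac{C(E)-C(0)}{E}. \tag{1}
$$
If an ebit is priced in transmitted bits, entanglement is worth buying exactly when its price is below $S$.

Shor [2] gave a formula for $C(E)$ and asked whether it is additive. In general it is not [3], even for channels whose unassisted capacity is additive [4]. Single-letter evaluations are known for Hadamard channels [5] and erasure channels [6]. For unital qubit channels and depolarizing channels, King [7], [8] found $C(0)$, and the capacity with unlimited entanglement is given in [1]. To our knowledge, neither the intermediate values nor $S$ were known for the qubit depolarizing channel.

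Pereg, Deppe and Boche [9] introduced a model in which the receiver's share of the entanglement may be lost. They use a two-layer code whose base layer is always decoded and whose second layer is decoded when the entanglement arrives. Pereg [10] proved that the resulting single-letter region is optimal for entanglement-breaking channels. For less noisy depolarizing channels, only a regularized formula was available.

We obtain the following results.

- For every Pauli channel with an axis of rotational symmetry, we bound $C(E)$ by an explicit concave function (Theorem 3.1). The bound covers all encodings, including those entangled across channel uses.

- The bound determines the capacity per ebit of these channels (Corollary 4.2). If the Pauli probabilities are $p_0\ge p_1\ge p_2\ge p_3$, then
$$
S=\frac{(p_0-p_1)^2}{p_0+p_1}+\frac{(p_2-p_3)^2}{p_2+p_3}.
$$
The formula also holds for many channels without this symmetry, including independent bit and phase flips (Theorem 7.1).

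- With unreliable assistance over the qubit depolarizing channel, giving up $\delta$ bits of guaranteed rate buys an excess rate of order $\delta\log(1/\delta)$. We find the exact constant (Theorem 5.1).

- The two-layer code of [9] achieves the whole capacity region for a range of depolarizing channels that do not break entanglement, in every dimension (Theorem 5.2).

We do not prove additivity of Shor's entire curve. Section VI shows the remaining gap.

Throughout, $\log$ is to base 2, $h$ is the binary entropy, and $\bar x=1-x$. We write $H(W)=-\operatorname{tr}W\log W$ for any $W\succeq0$, normalized or not. The Pauli matrices are $X,Y,Z$. The systems $B_i,\dots,B_n$ are denoted $B_i^n$, and $B^n=B_1^n$. All systems are finite dimensional.

## II. System Model

Up to unitaries at its input and output, every unital qubit channel from $A$ to $B$ has the form [11]
$$
\mathcal N(\rho)=p_0\rho+p_1Z\rho Z+p_2X\rho X+p_3Y\rho Y,\qquad p_0\ge p_1\ge p_2\ge p_3 . \tag{2}
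$$
Define
$$
q=p_2+p_3,\quad a=p_0-p_1,\quad b=p_2-p_3,\quad \tau_1=a/\bar q,\quad \tau_2=b/q,
$$
with $\tau_2=0$ if $q=0$. The channel multiplies the Bloch coordinates by
$$
\lambda_x=a+b,\qquad \lambda_y=a-b,\qquad \lambda_z=1-2q,
$$
and $\lambda_z\ge\lambda_x\ge|\lambda_y|$. We put
$$
\chi=1-h(q),\qquad s=\bar q\,\tau_1^2+q\,\tau_2^2 . \tag{3}
$$

We call $\mathcal N$ *axial* if two of the $p_j$ are equal. The depolarizing channel in dimension $d$ is
$$
\mathcal D_t(\rho)=t\rho+(1-t)\operatorname{tr}(\rho)\,I/d,\qquad 0\le t\le1 .
$$
For $d=2$ it is axial, with $q=(1-t)/2$, $a=t$ and $b=0$.

In a code of length $n$, the terminals share a state that does not depend on the message. The receiver's share is $T$. The sender applies a message-dependent channel to her share and transmits the result $A^n$. The receiver measures $B^nT$. The capacity $C(E)$ is the supremum of the rates achievable with vanishing error and $\limsup H(T)/n\le E$. This includes all codes that use $nE$ ebits.

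For an input state $\rho$, let $H(B|G)_\rho$ be the conditional entropy of the output given a system $G$ that purifies $\rho$. We use the following coding theorem.

**Theorem 2.1 (Shor [2]).** For every ensemble $\{\pi_j,\rho_j\}$ with $\sum_j\pi_jH(\rho_j)\le E$,
$$
C(E)\ge H\Big(\sum_j\pi_j\mathcal N(\rho_j)\Big)-\sum_j\pi_jH(B|G)_{\rho_j}.
$$

## III. Capacity Upper Bound

For $r,\tau,x\in[0,1]$, let
$$
c(r)=1-h\Big(\frac{1-r}{2}\Big),\qquad g_\tau(x)=c\big(\tau\,c^{-1}(x)\big).
$$
The function $g_\tau$ is nondecreasing, and it is concave by Mrs. Gerber's lemma [12]. Since $c$ is a power series in $r^2$ with positive coefficients and no constant term,
$$
g_\tau(x)\le\tau^2x . \tag{4}
$$
Define $\Gamma(E)=\bar q\,g_{\tau_1}(E)+q\,g_{\tau_2}(E)$ for $E\le1$, and $\Gamma(E)=\Gamma(1)$ for $E>1$.

**Theorem 3.1.** Let $\mathcal N$ be axial. For every $n$ and every state of $A^nT$,
$$
H(B^n|T)\ge n\,h(q)-n\,\Gamma\big(H(T)/n\big). \tag{5}
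$$
Consequently,
$$
C(E)\le\chi+\Gamma(E)\le\chi+sE . \tag{6}
$$

*Proof:* See Appendix III.

When $T$ is trivial, (5) is King's minimum output entropy bound. As in his argument [7], we measure one input in a basis that is unbiased for its marginal, and then induct. The new ingredient is the next lemma, in which only *noisy* copies of the outcome appear.

For a bit $U$, let $U^{(\tau)}$ be the result of flipping it independently with probability $(1-\tau)/2$.

**Lemma 3.2.** Let $\mathcal N$ be axial. For every state $\rho_{AF}$, there is a projective measurement of $A$ whose outcome $U$ is a uniform bit and satisfies
$$
H(B|F)\ge h(q)-\bar q\,I(U^{(\tau_1)};F)-q\,I(U^{(\tau_2)};F). \tag{7}
$$

*Proof:* See Appendix I.

The proof compares determinants of shifted operators and integrates over the shift. Song, Wang, Tomamichel and Fang [13] use comparisons of this kind for the unassisted depolarizing channel.

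We also need Mrs. Gerber's lemma with quantum side information. The case below, in which the noise is classical, is a simple instance of the information-combining problem of [14]. It follows from Frenkel's integral formula [15], [16].

**Lemma 3.3.** If $U$ is a uniform bit and $F$ is a quantum system, then $I(U^{(\tau)};F)\le g_\tau\big(I(U;F)\big)$.

*Proof:* See Appendix II.

## IV. Weakly Entangled Signaling

A small amount of entanglement can be concentrated on a few channel uses or spread thinly over all of them. We evaluate the second option. For $0\le\alpha\le1/2$, define
$$
\alpha_\tau=\tfrac12\Big(1-\sqrt{1-4\alpha\bar\alpha(1-\tau^2)}\Big),\qquad
\Lambda(\alpha)=h(\alpha)-\bar q\,h(\alpha_{\tau_1})-q\,h(\alpha_{\tau_2}).
$$

**Theorem 4.1.** Every channel (2) satisfies $C(h(\alpha))\ge\chi+\Lambda(\alpha)$. Moreover, $\Lambda(\alpha)/h(\alpha)\to s$ as $\alpha\to0$.

*Proof:* Apply Theorem 2.1 to the equiprobable states $\operatorname{diag}(\bar\alpha,\alpha)$ and $\operatorname{diag}(\alpha,\bar\alpha)$. The average output is $I/2$.

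For either state, $H(BG)$ is the entropy of the matrix $[\sqrt{p_jp_k}\operatorname{tr}(P_j\rho P_k)]$, where $(P_j)=(I,Z,X,Y)$. This matrix is the direct sum of two $2\times2$ blocks. Their diagonals are $(p_0,p_1)$ and $(p_2,p_3)$, and their off-diagonal entries have moduli $(1-2\alpha)\sqrt{p_0p_1}$ and $(1-2\alpha)\sqrt{p_2p_3}$. After normalization, their smaller eigenvalues are $\alpha_{\tau_1}$ and $\alpha_{\tau_2}$. Since $H(G)=h(\alpha)$, we get
$$
H(B|G)=h(q)-\Lambda(\alpha), \tag{8}
$$
which gives the rate. As $\alpha\to0$, we have $\alpha_\tau/\alpha\to1-\tau^2$, and hence $h(\alpha_\tau)/h(\alpha)\to1-\tau^2$. ∎

Theorems 3.1 and 4.1 together give our main result.

**Corollary 4.2.** For every axial channel, $C(0)=\chi$ and
$$
S=\lim_{E\downarrow0}\frac{C(E)-C(0)}{E}=s .
$$
For the qubit depolarizing channel, $S=2t^2/(1+t)$ for all $0\le t\le1$.

The two bounds also agree at $E=1$, because $\Lambda(1/2)=\Gamma(1)$.

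## V. Layered Coding with Unreliable Assistance

In the model of [9], the amount of entanglement is unrestricted, but the sender does not know whether $T$ reaches the receiver. She encodes independent messages $M$ and $M'$ at rates $R$ and $R'$. The receiver must decode $M$ from $B^n$, and both messages from $B^nT$. The capacity region is the closure of the set of achievable pairs.

The coding theorem of [9] is as follows. Take any shared state with receiver's share $G$, a classical label $J$, and any $J$-dependent channel from the sender's share to $A$. Then $(I(J;B),I(G;B|J))$ lies in the capacity region.

For $\mathcal D_t$, take a purification of $\rho$ and let $J$ select a uniformly random Weyl unitary. This gives the pair $(r_1(\rho),\,r_2(\rho)-r_1(\rho))$, where
$$
r_1(\rho)=\log d-H(\mathcal D_t(\rho)),\qquad r_2(\rho)=\log d-H(B|G)_\rho .
$$
Guaranteed rate can be relabeled as excess rate, and codes can be time shared. The capacity region therefore contains
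$$
\mathcal R=\operatorname{conv}\bigcup_\rho\big\{(R,R')\in\mathbb R_+^2:\ R\le r_1(\rho),\ R+R'\le r_2(\rho)\big\}. \tag{9}
$$

### A. The Unassisted Corner

Let $R'(\delta)$ be the largest excess rate compatible with $R=\chi-\delta$.

**Theorem 5.1.** Let $d=2$ and $0<t<1$. For $0\le\alpha\le1/2$ and $\delta=h(q+t\alpha)-h(q)$,
$$
\delta+\Lambda(\alpha)\le R'(\delta)\le\delta+\Gamma(h(\alpha)).
$$
In particular, as $\delta\to0$,
$$
R'(\delta)=(1+o(1))\,\frac{2t}{(1+t)\log\frac{1+t}{1-t}}\;\delta\log\frac1\delta .
$$

*Proof:* See Appendix IV.

### B. The Entire Region beyond Entanglement Breaking

**Theorem 5.2.** Let $d\ge2$ and
$$
2d(d+1)\,t^2\le(d+2)(1-t). \tag{10}
$$
Then the capacity region of $\mathcal D_t$ with unreliable assistance is $\mathcal R$.

*Proof:* See Appendix V.

The channel breaks entanglement exactly when $t\le1/(d+1)$, which is the range covered by [10]. Condition (10) is strictly weaker in every dimension. It allows $t\le(\sqrt{13}-1)/6\approx0.434$ for qubits, and $t\le(1+o(1))/\sqrt{2d}$ for large $d$.

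## VI. Discussion of the Results

The table compares two gains per ebit for the qubit depolarizing channel. One is $\Gamma(1)$, obtained by time sharing between unassisted and fully assisted codes. The other is the optimum $S$.

| $t$ | $C(0)$ | Time sharing | $S$ |
|---|---|---|---|
| 0.9 | 0.714 | 0.783 | 0.853 |
| 0.5 | 0.189 | 0.262 | 0.333 |
| 0.2 | 0.029 | 0.049 | 0.067 |

As $t\to0$, the ratio $S/\Gamma(1)$ tends to $2\ln2$. Spreading the entanglement thinly then makes each ebit about 39% more valuable, and no joint encoding improves on this.

For $0<E<1$, our bounds generally do not meet. At $t=2/3$ and $E=1/2$, they place $C(E)-C(0)$ between about $0.228$ and $0.252$. The unlimited-entanglement capacity gives only the upper bound $0.443$. The two bounds differ because Lemma 3.3 is tight when $F$ observes $U$ through a binary symmetric channel, whereas the scheme of Section IV produces two nonorthogonal pure states.

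## VII. Generalization to Other Pauli Channels

Axial symmetry is used only to find an unbiased measurement in Lemma 3.2. The linear bound in (6) extends further.

**Theorem 7.1.** If the channel (2) satisfies $b\lambda_z\le q\lambda_x$, then $C(E)\le\chi+sE$ for all $E$, and $S=s$.

*Proof:* See Appendix VI.

The condition holds for independent bit and phase flips with probabilities $u\le v\le1/2$. There $q=u$ and $\tau_1=\tau_2=1-2v$. Hence $S=(1-2v)^2$, regardless of the smaller flip probability.

The condition also holds at all sufficiently low noise levels when the three Pauli errors occur in fixed positive proportions. In that case $b/q$ is a constant below one, while $\lambda_x/\lambda_z\to1$.

## VIII. Conclusion

We found the capacity per ebit of the qubit depolarizing channel and of a large class of Pauli channels. It is approached by product ensembles of weakly entangled states. The same converse fixes the leading behavior at the unassisted corner when the assistance is unreliable, and a separate argument gives the whole region beyond the entanglement-breaking threshold.

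Three questions remain: the value of $C(E)$ for $0<E<1$, the value of $S$ for non-axial channels with $b\lambda_z>q\lambda_x$, and the optimality of (9) when (10) fails.

## Appendix I: Proof of Lemma 3.2

If $a=0$ or $b=0$, then $|\lambda_x|=|\lambda_y|$, so a rotation of the input about the $z$ axis only rotates the output. If $p_1=p_2$, then $\lambda_x=\lambda_z$, and the same is true about the $y$ axis. An axial channel is in one of these cases.

Such rotations leave $H(B|F)$ unchanged, and the rotation by $\pi$ reverses the sign of $\operatorname{tr}(X\rho_A)$. By continuity, we may assume $\operatorname{tr}(X\rho_A)=0$. Let $U$ be the outcome of measuring $X$.

Put $F_0=\rho_F$ and $F_1=\operatorname{tr}_A(X\rho_{AF})$. The bit $U^{(\tau)}$ is uniform, and the states of $F$ conditioned on it are $F_0\pm\tau F_1$. Comparing Pauli coefficients gives $\rho_{BF}=K+W$, where
$$
K=q\,I\otimes F_0+b\,X\otimes F_1,\qquad
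W=(p_0-p_2)\rho_{AF}+(p_1-p_3)Z\rho_{AF}Z\succeq0 .
$$
In the eigenbasis $|\pm\rangle$ of $X$, the operator $K$ is block diagonal, with blocks $K_\pm=q(F_0\pm\tau_2F_1)\succeq0$. The diagonal blocks of $W$ are $W_\pm=\frac12(\lambda_zF_0\pm\lambda_yF_1)$. Hence
$$
K_\pm+2W_\pm=\bar q\,(F_0\pm\tau_1F_1).
$$

For $u>0$, write $L_u(V)=\ln\det(I+V/u)$ and
$$
P_\pm=W^{1/2}\big(|\pm\rangle\langle\pm|\otimes(uI+K_\pm)^{-1}\big)W^{1/2}.
$$
The identity $\det(I+V_1V_2)=\det(I+V_2V_1)$ gives
$$
L_u(K+W)=L_u(K_+)+L_u(K_-)+\ln\det(I+P_++P_-),
$$
$$
\ln\det(I+2P_\pm)=L_u(K_\pm+2W_\pm)-L_u(K_\pm).
$$
The operator $I+P_++P_-$ is the average of $I+2P_+$ and $I+2P_-$. By concavity of $\ln\det$,
$$
L_u(\rho_{BF})\ge\frac12\sum_\pm\big[L_u(K_\pm+2W_\pm)+L_u(K_\pm)\big]. \tag{11}
$$

For $V\succeq0$, integration eigenvalue by eigenvalue gives
$$
\int_0^\ell L_u(V)\,du=(\ln2)\,H(V)+(1+\ln\ell)\operatorname{tr}V+o(1),\qquad \ell\to\infty .
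$$
The weighted traces on each side of (11) total one, so the divergent terms cancel. Thus
$$
\begin{aligned}
H(BF)&\ge\frac12\sum_\pm\Big[H\big(\bar q(F_0\pm\tau_1F_1)\big)+H\big(q(F_0\pm\tau_2F_1)\big)\Big]\\
&=h(q)+\bar q\,H(F|U^{(\tau_1)})+q\,H(F|U^{(\tau_2)}).
\end{aligned}
$$
Subtracting $H(F)$ proves (7). ∎

## Appendix II: Proof of Lemma 3.3

Write the conditional states of $F$ as $F_0\pm F_1$. In this appendix, $(\cdot)_+$ denotes the positive part.

The function $x\mapsto\operatorname{tr}(F_1-xF_0)_+$ is convex. It equals $-x$ for $x\le-1$ and vanishes for $x\ge1$. It therefore equals $\mathbb E(\xi-x)_+$ for a random variable $\xi\in[-1,1]$ of mean zero. By scaling and the identity $V_+=V+(-V)_+$,
$$
\operatorname{tr}(uF_0+vF_1)_+=\mathbb E(u+v\xi)_+\qquad\text{for all real }u,v. \tag{12}
$$

Frenkel's formula [15], in the form given in [16], states that for density operators $\rho,\sigma$,
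$$
(\ln 2)\,D(\rho\|\sigma)=\int_1^\infty\Big[\frac{\operatorname{tr}(\rho-\gamma\sigma)_+}{\gamma}+\frac{\operatorname{tr}(\sigma-\gamma\rho)_+}{\gamma^2}\Big]d\gamma .
$$
With the scalars $y\ge0$ and $1$ in place of $\rho$ and $\sigma$, the integral equals $y\ln y-y+1$. Hence (12) gives
$$
D(F_0\pm\tau F_1\|F_0)=\mathbb E\big[(1\pm\tau\xi)\log(1\pm\tau\xi)\big].
$$
Averaging over the sign yields $I(U^{(\tau)};F)=\mathbb E\,c(\tau|\xi|)$ for every $\tau\in[0,1]$. By Jensen's inequality,
$$
I(U^{(\tau)};F)=\mathbb E\,g_\tau\big(c(|\xi|)\big)\le g_\tau\big(\mathbb E\,c(|\xi|)\big)=g_\tau\big(I(U;F)\big).\qquad∎
$$

## Appendix III: Proof of Theorem 3.1

Apply Lemma 3.2 to $A_1$ with $F=B_2^nT$, and call the outcome $U_1$. Data processing and Lemma 3.3 give
$$
\begin{aligned}
I(U_1^{(\tau)};F)&=I(U_1^{(\tau)};T)+I(U_1^{(\tau)};B_2^n|T)\\
&\le g_\tau\big(I(U_1;T)\big)+I(U_1;B_2^n|T).
\end{aligned}
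$$
The weights in (7) sum to one, so
$$
H(B_1|B_2^nT)\ge h(q)-\Gamma\big(I(U_1;T)\big)-I(U_1;B_2^n|T).
$$
Adding $H(B_2^n|T)$ to both sides gives
$$
H(B^n|T)\ge h(q)-\Gamma\big(I(U_1;T)\big)+H(B_2^n|TU_1). \tag{13}
$$

For each value of $U_1$, repeat this step on the conditional state of $A_2^nT$, and continue through all $n$ inputs. Each basis may depend on the earlier outcomes. Since $\Gamma$ is concave,
$$
H(B^n|T)\ge n\,h(q)-n\,\Gamma\Big(\frac1n\sum_{i=1}^nI(U_i;T|U_1\cdots U_{i-1})\Big).
$$
The sum is $I(U_1\cdots U_n;T)$, which is at most $H(T)$ because the outcomes are classical. Since $\Gamma$ is nondecreasing, (5) follows.

Now take a code of rate $R$ with vanishing error and uniform message $M$. The state of $T$ does not depend on $M$. Fano's inequality and the Holevo bound give
$$
nR-o(n)\le I(M;B^n|T)\le n-H(B^n|TM).
$$
Applying (5) for each message proves the first inequality in (6). The second follows from (4). ∎

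## Appendix IV: Proof of Theorem 5.1

We first record the multi-letter converse, as in [9], for any $d$. Let $\rho_m$ be the state of $A^n$ given $M=m$, averaged over $M'$. Fano's inequality and the Holevo bound give
$$
nR-o(n)\le I(M;B^n)\le n\log d-\mathbb E_m H(B^n)_{\rho_m}, \tag{14}
$$
$$
n(R+R')-o(n)\le I(MM';B^n|T)\le n\log d-\mathbb E_m H(B^n|G)_{\rho_m}. \tag{15}
$$
For the last step, note that given $M=m$, the system $TM'$ extends $\rho_m$. It can thus be produced from a purifying system $G$, and $H(B^n|TM')\ge H(B^n|G)$.

Now let $d=2$. Beigi and Mehrabi [17] proved that every $n$-qubit state satisfies
$$
H\big(\mathcal D_t^{\otimes n}(\rho)\big)\ge n\,h\big(q+t\,h^{-1}(H(\rho)/n)\big),
$$
where $h^{-1}$ takes values in $[0,1/2]$. The right side equals $n-n\,g_t(1-H(\rho)/n)$, so it is convex and strictly increasing in $H(\rho)$.

With $R=\chi-\delta=1-h(q+t\alpha)$, inequality (14) therefore forces
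$$
\mathbb E_mH(\rho_m)/n\le h(\alpha)+o(1).
$$
Apply (5) to each $\rho_m$ with $T=G$, so that $H(G)=H(\rho_m)$. Concavity of $\Gamma$ and (15) give $R+R'\le\chi+\Gamma(h(\alpha))$, which is the upper bound.

The lower bound follows from (8) and (9) with $\rho=\operatorname{diag}(\bar\alpha,\alpha)$.

As $\alpha\to0$, we have $\delta\sim t\alpha\log(\bar q/q)$ and $h(\alpha)\sim\alpha\log(1/\alpha)$, so $\delta=o(h(\alpha))$. By (4) and Theorem 4.1, $R'(\delta)\sim s\,h(\alpha)$. Substituting $s=2t^2/(1+t)$ completes the proof. ∎

## Appendix V: Proof of Theorem 5.2

The converse in [10] uses a measurement from which the channel output can be prepared. It is enough to have a measurement that is *completely less noisy* than the channel, in the sense of [18]. We construct one by adapting the Schwarz-inequality proof of monotonicity for quantum Fisher metrics [19].

**Lemma A.1.** Under (10), there is a rank-one measurement of $A$, with outcome $V$, such that $I(B;F)\le I(V;F)$ for every state $\rho_{AF}$.

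*Proof:* Choose finitely many unit vectors $v$ and probabilities $w_v$ that reproduce the Haar average of $(|v\rangle\langle v|)^{\otimes3}$. They exist by Carathéodory's theorem. Let $\mathcal M$ be the measurement channel with elements $M_v=d\,w_v|v\rangle\langle v|$. For traceless $Q_1,Q_2$, the Haar moment formulas give
$$
\sum_vM_v\langle v|Q_1|v\rangle=\frac{Q_1}{d+1},
$$
$$
\sum_vM_v\langle v|Q_1|v\rangle\langle v|Q_2|v\rangle=\frac{\operatorname{tr}(Q_1Q_2)I+Q_1Q_2+Q_2Q_1}{(d+1)(d+2)} .
$$
Below, all maps act as the identity on $F$.

Write any operator on $BF$ as $W=I\otimes W_0+P$, where $P=\sum_jQ_j\otimes P_j$ and the $Q_j$ are traceless and Hermitian. Let $\widehat W$ be the block-diagonal operator on $VF$ with blocks
$$
\widehat W_v=W_0+(d+1)\,t\,\langle v|P|v\rangle .
$$
The first moment formula gives $\mathcal M^\dagger(\widehat W)=\mathcal D_t^\dagger(W)$.

Put $\Sigma=I\otimes\operatorname{tr}_B(P^\dagger P)$ and $\Omega=\sum_{j,k}Q_kQ_j\otimes P_j^\dagger P_k$. In the following difference, the terms containing $W_0$ cancel:
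$$
\mathcal D_t^\dagger(W^\dagger W)-\mathcal M^\dagger(\widehat W^\dagger\widehat W)
=tP^\dagger P+\frac{1-t}{d}\Sigma-\frac{(d+1)t^2}{d+2}\big(\Sigma+P^\dagger P+\Omega\big).
$$
The operator $\Omega$ is the partial transpose of $\widetilde P^\dagger\widetilde P$, where $\widetilde P=\sum_jQ_j^{\mathsf T}\otimes P_j$. The map $Q\mapsto\operatorname{tr}(Q)I-Q^{\mathsf T}$ is completely positive, so $\Omega\preceq\Sigma$. Condition (10) and $t\le1$ now imply
$$
\mathcal M^\dagger(\widehat W^\dagger\widehat W)\preceq\mathcal D_t^\dagger(W^\dagger W). \tag{16}
$$
Replacing $W$ by $W^\dagger$ gives the same inequality with the factors reversed.

For $\omega\succ0$ with eigenvalues $\omega_j$, Hermitian $\Delta$, and $0<\theta<1$, completing the square in the eigenbasis of $\omega$ gives
$$
\begin{aligned}
\mathcal Q_\theta(\Delta,\omega)&:=\sum_{j,k}\frac{|\Delta_{jk}|^2}{\theta\omega_j+\bar\theta\omega_k}\\
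&=\max_W\Big\{2\operatorname{Re}\operatorname{tr}(W^\dagger\Delta)-\theta\operatorname{tr}(\omega WW^\dagger)-\bar\theta\operatorname{tr}(\omega W^\dagger W)\Big\}.
\end{aligned}
$$
Use $\widehat W$ as the trial operator on the measured side. By (16),
$$
\mathcal Q_\theta(\mathcal D_t\Delta,\mathcal D_t\omega)\le\mathcal Q_\theta(\mathcal M\Delta,\mathcal M\omega).
$$

The integral of $\mathcal Q_\theta$ over $\theta$ is the Hessian of $\operatorname{tr}\omega\ln\omega$. For positive definite states, Taylor's formula therefore reads
$$
(\ln2)\,D(\rho\|\sigma)=\int_0^1\!\!\int_0^1\bar u\;\mathcal Q_\theta(\rho-\sigma,\ u\rho+\bar u\sigma)\,d\theta\,du .
$$
Hence $D(\mathcal D_t\rho\|\mathcal D_t\sigma)\le D(\mathcal M\rho\|\mathcal M\sigma)$. Take $\sigma=\rho_A\otimes\rho_F$. Singular states follow by continuity of mutual information. ∎

Now take any pure state of $A^nG$, and let $V_1$ be the outcome of this measurement on $A_1$. The lemma with $F=B_2^n$ gives
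$$
H(B^n)\ge H(B_1)+H(B_2^n|V_1).
$$
The chain rule and strong subadditivity give
$$
H(B^n|G)=H(B_1|B_2^nG)+H(B_2^n|G)\ge H(B_1|A_2^nG)+H(B_2^n|GV_1).
$$
Here $A_2^nG$ purifies $A_1$. Because the measurement has rank one, the state of $A_2^nG$ given $V_1$ is again pure. Both inequalities can therefore be iterated with the same outcomes.

Let $\varrho_i$ be the random state of $A_i$ given $V_1,\dots,V_{i-1}$. We obtain
$$
n\log d-H(B^n)\le\sum_i\mathbb E\,r_1(\varrho_i),\qquad
n\log d-H(B^n|G)\le\sum_i\mathbb E\,r_2(\varrho_i).
$$
Apply these bounds to a purification of each $\rho_m$ in (14) and (15). There is then a single random state $\varrho$ such that
$$
R\le\mathbb E\,r_1(\varrho)+o(1),\qquad R+R'\le\mathbb E\,r_2(\varrho)+o(1).
$$
Since $0\le r_1\le r_2$, the vertices of each polygon in (9) depend linearly on $(r_1,r_2)$. The averaged polygon therefore lies in $\mathcal R$. As $\mathcal R$ is compact, $(R,R')\in\mathcal R$. ∎

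## Appendix VI: Proof of Theorem 7.1

If $q=0$ or $\lambda_x=0$, the channel is axial and Corollary 4.2 applies. Otherwise, let $\kappa=\lambda_x/\lambda_z\in(0,1]$.

Let $\mathcal N'$ be the Pauli channel with parameters $q$, $a'=a/\kappa$ and $b'=b/\kappa$. It is a valid channel, because $b'\le q$ by hypothesis and $a'\le a'+b'=\lambda_z\le\bar q$. It has $p_1'=p_2'$, so it is axial. Its constant in (3) is $s'=s/\kappa^2$.

Fix $\rho_{AF}$. Let $\omega'$ be its image under $\mathcal N'$, and put
$$
\omega_0=\tfrac12(\omega'+Z\omega'Z),\qquad \Delta=\omega'-\omega_0 .
$$
The image under $\mathcal N$ is $\omega=\omega_0+\kappa\Delta$. The states $\omega_0\pm r\Delta$ are conjugate under $Z$ and have equal entropy for each $r\in[0,1]$. Applying Lemma 3.3 and (4) to the ensemble $\omega_0\pm\Delta$ gives
$$
H(\omega_0)-H(\omega)\le\kappa^2\big[H(\omega_0)-H(\omega')\big].
$$

In $\omega_0$, the system $B$ holds the outcome of measuring $Z$ on $A$, flipped independently with probability $q$. Hence $H(B|F)_{\omega_0}\ge h(q)$. For $\mathcal N'$, Lemmas 3.2 and 3.3 with (4) provide an outcome $U$ satisfying $H(B|F)_{\omega'}\ge h(q)-s'I(U;F)$. Therefore
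$$
H(B|F)_\omega\ge(1-\kappa^2)H(B|F)_{\omega_0}+\kappa^2H(B|F)_{\omega'}\ge h(q)-s\,I(U;F).
$$

Take $F=B_2^nT$. Since $s\le1$, we get (13) with $\Gamma(x)$ replaced by $sx$. The rest of Appendix III gives $C(E)\le\chi+sE$, and Theorem 4.1 gives $S=s$. ∎
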